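\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\tK}{\widetilde K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spin}{spin}
\renewcommand{\Im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\title{Haupt's theorem for components of marked strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each connected component of a stratum of abelian differentials has an affine
structure, whose developing map is the relative period map on one connected
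component of the marked stratum. We determine the image of this map for every
component in every genus. Besides the known conditions on area and degree,
there are exactly three obstructions. One comes from Weierstrass points, and the
other two concern torus covers of degrees three and four.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$, let
$Z=\{z_1,\dots,z_k\}\subset S$, and let $\alpha=(\alpha_1,\dots,\alpha_k)$ be
positive integers with sum $2g-2$. The {\em marked stratum} $\Omega\Tcal(\alpha)$
consists of the triples $(f,X,\omega)$, where $f\colon S\to X$ is an
orientation-preserving homeomorphism to a Riemann surface, taken up to isotopy
relative to $Z$, and $\omega$ is a holomorphic 1-form vanishing to order
$\alpha_j$ at $f(z_j)$. The period map
$P\colon\Omega\Tcal(\alpha)\to H^1(S,Z;\Cbb)$ is a local biholomorphism
\cite{Veech}. A connected component $\tK$ of $\Omega\Tcal(\alpha)$ covers a
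connected component $K$ of the stratum $\Omega\Mcal_g(\alpha)$, and $P|_{\tK}$ is
the developing map of $K$. We call a class {\em realized in $\tK$} if it lies in
$P(\tK)$.

A class $\chi\in H^1(S,Z;\Cbb)$ has a group of absolute periods
$\Lambda_\chi=\chi(H_1(S;\Zbb))$ and an area
$A(\chi)=\Im\sum\overline{\chi(a_j)}\chi(b_j)$, computed in a symplectic basis.
If the area is positive and $\Lambda_\chi$ is discrete, then $\Lambda_\chi$ is a
lattice. In that case the {\em degree} $d_\chi$ is the integer
$A(\chi)/\mathrm{area}(\Cbb/\Lambda_\chi)$, and we define
$p_\chi\colon Z\to\Cbb/\Lambda_\chi$ by evaluating $\chi$ on paths that start at
$z_1$.

In 1920, Haupt \cite{Haupt} showed that the absolute periods of holomorphic
1-forms are characterized by $A(\chi)>0$ and, in the lattice case, $d_\chi>1$; see
also \cite{Kapovich}. Bainbridge, Johnson, Judge, and Park \cite{BJJP} and Le Fils
\cite{LF22} found that for the stratum $\Omega\Mcal_g(\alpha)$ the last inequality
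becomes $d_\chi>\max\alpha_j$. More recently, in response to a question of Filip
\cite[Question 3.1.15]{Filip}, Le Fils \cite{LF25} and Chen and Faraco \cite{CF}
characterized the relative periods of the forms in $K$. The inequality is then
that the sum of the numbers $\alpha_j+1$ over each fiber of $p_\chi$ is at most
$d_\chi$.

All of these theorems leave the marking free. They describe the union of the sets
$P(\tK)$ over all the components $\tK$ that lie above $K$. Here we determine each
set $P(\tK)$. For nonhyperelliptic $K$ and $g\ge5$, choosing $\tK$ amounts to
choosing the framing of $S\setminus Z$ given by the horizontal direction
\cite{CS1}, so the problem is to prescribe the periods and the framing at once.
The answer involves two invariants of $\tK$.

The first is a quadratic form. Identify $L:=H^1(S,Z;\Zbb)$ with
$H_1(S\setminus Z;\Zbb)$ by Poincar\'e duality. For disjoint simple closed curves
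$\gamma_j$ in $S\setminus Z$, set
\[
 q\Big(\sum\gamma_j\Big)=\sum(\ind(\gamma_j)+1)\pmod 2,
\]
where $\ind$ is the winding number with respect to any form in $\tK$. This defines
a function on $L/2L$ with $q(x+y)=q(x)+q(y)+\<x,y\>$ \cite{Johnson}. On a small
loop about $z_j$ it equals $\alpha_j$. If all $\alpha_j$ are even, then $q$
descends to $H_1(S;\Zbb/2)$, and its Arf invariant is the {\em spin parity} of $K$.

Suppose that $\Lambda_\chi$ is a lattice with oriented basis
$\lambda_1,\lambda_2$. Choose a lift $\rho\colon Z\to\Cbb$ of $p_\chi$ that is
constant on the fibers of $p_\chi$, and let $\delta\rho\in H^1(S,Z;\Cbb)$ be its
coboundary. Then
\begin{equation}\label{eq:xy}
 \chi=\delta\rho+\lambda_1x+\lambda_2y,\qquad x,y\in L,\qquad \<x,y\>=d_\chi .
\end{equation}
When the orders $\alpha_j$ have even sum over each fiber, we call $\chi$
{\em alternating} if $q(x)=q(y)=d_\chi \bmod 2$. This is independent of $\rho$.
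It forces $q(x+y)=d_\chi$, so it is also independent of the basis.

The second invariant is present when $K$ is a hyperelliptic component. Let $W$ be
the set of Weierstrass points that are not zeros. For $w\in W$, a path from $z_1$
to $w$ and its image under the hyperelliptic involution together form a path
$\gamma_w$ from $z_1$ to $z_k$. Its class in $H_1(S,Z;\Zbb)$ is well defined modulo
$2H_1(S;\Zbb)$, and the collection of these classes is constant on $\tK$. We extend
$p_\chi$ to $W$ by
\[
 p_\chi(w)=\tfrac12\chi(\gamma_w)\in\Cbb/\Lambda_\chi .
\]
If $K$ is not hyperelliptic, we put $W=\emptyset$.

\begin{thm}\label{thm:main}
Let $\tK$ be any connected component of $\Omega\Tcal(\alpha)$. A class
$\chi\in H^1(S,Z;\Cbb)$ is realized in $\tK$ if and only if $A(\chi)>0$ and, when
$\Lambda_\chi$ is discrete, the following hold.
\begin{enumerate}
\item For each $t\in\Cbb/\Lambda_\chi$,
\[
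 \sum_{p_\chi(z_j)=t}(\alpha_j+1)\ +\ \#\{w\in W: p_\chi(w)=t\}\ \le\ d_\chi .
\]
\item If $d_\chi=3$ and $\alpha=(2,\dots,2)$, then $\chi$ is alternating exactly
when the spin parity of $K$ equals $g \bmod 2$.
\item If $d_\chi=4$, $\alpha=(2,1,\dots,1)$, and $p_\chi$ identifies the simple
zeros in pairs, then $\chi$ is not alternating.
\end{enumerate}
\end{thm}

Thus, if $K$ is not hyperelliptic and $\alpha$ is neither $(2,\dots,2)$ nor
$(2,1,\dots,1)$, then a single component $\tK$ already realizes every class that
$\Omega\Tcal(\alpha)$ realizes. For every other $K$ this is false; see
\S\ref{subsec:examples}. It fails even for the connected stratum
$\Omega\Mcal_3(2,1,1)$.

Using the monodromy of $K$, we will reduce Theorem \ref{thm:main} to two
statements about branched covers $p\colon X\to T$ of the square torus
$T=\Cbb/\Zbb[i]$. Such a cover {\em lies in $K$} if $(X,p^*dz)$ does. It is
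{\em primitive} if $X$ is connected and the absolute periods of $p^*dz$ generate
$\Zbb[i]$. Fix an open unit square $Q$ with horizontal and vertical sides whose
image in $T$ contains the branch points, and let $h,v\in S_d$ be the monodromies
along its horizontal and vertical sides. The {\em sign} of $p$ is the homomorphism
$\eps\colon\Zbb[i]\to\Zbb/2$ for which $\eps(1)$ and $\eps(i)$ are the parities of
$h$ and $v$.

\begin{prop}\label{prop:sign}
Let $\mu_1,\dots,\mu_s$ be nontrivial partitions of $d$ whose parts larger than
$1$ are the numbers $\alpha_j+1$, and let $\eps\in\Hom(\Zbb[i],\Zbb/2)$. If $K$
contains a primitive cover with branch data $\mu_1,\dots,\mu_s$ and sign $\eps$,
then the following hold.
\begin{enumerate}
\item[(a)] If every $\mu_j$ is $(3)$, then $\eps=0$ exactly when the spin parity of
$K$ is $g\bmod2$.
\item[(b)] If one $\mu_j$ is $(3,1)$ and all the others are $(2,2)$, then
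$\eps\ne0$.
\end{enumerate}
Conversely, if $K$ is not hyperelliptic and {\rm(a)} and {\rm(b)} hold, then such a
cover exists.
\end{prop}

\begin{prop}\label{prop:hyp}
Let $K$ be hyperelliptic and put $N=2g-2+k$. Let $n_t$ be nonnegative integers,
indexed by the four 2-torsion points $t\in T$, with sum $N+2$ and with
$n_t\equiv d \bmod 2$ for $t\ne0$. Suppose that at most one $n_t$ with $t\neq0$
vanishes and, if $k=2$, that at most one of all four vanishes. Then $K$ contains a
primitive cover of degree $d$ that sends $n_t$ points of $W$ to each $t$, and that
\begin{enumerate}
\item[(a)] sends every zero to $0$, provided that $d\ge N+n_0$; respectively,
\item[(b)] sends the two zeros to $\pm b$, provided that $k=2$, that $b\in T$ is
not 2-torsion, and that $d\ge g$ and $d\ge n_t$ for all $t$.
\end{enumerate}
\end{prop}

In \S\ref{sec:monodromy} we deduce Theorem \ref{thm:main} from these propositions,
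and in \S\ref{sec:covers} we prove them.

Several of the ideas come from earlier work. The reduction to torus covers by way
of orbit closures follows \cite{Kapovich,BJJP,LF22,LF25} and rests on \cite{CDF}.
Primitive covers with given branch data in a given component $K$ are constructed
in \cite{LF25,CF}, without control of $\eps$ or of the $n_t$. The numbers $n_t$ are
the invariant of Kani \cite{Kani} and of Hubert and Leli\`evre \cite{HL}. Whether
the monodromy lies in the alternating group is also a familiar invariant of
square-tiled surfaces; see \cite{MMY} for both invariants in $\Omega\Mcal_3(4)$.
Statement (a) of Proposition \ref{prop:sign} is in the spirit of the parity
formulas of \cite{Serre,EOP}, though we prove it directly.

\section{Marked strata and their monodromy}\label{sec:monodromy}

We first describe a group of symmetries of $P(\tK)$ and classify its orbits on
classes with discrete periods. We then treat a special case in genus two, and we
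finish by proving Theorem \ref{thm:main}, assuming Propositions \ref{prop:sign} and
\ref{prop:hyp}.

We use the classification of Kontsevich and Zorich \cite{KoZo} throughout. There is
one hyperelliptic component for $\alpha=(2g-2)$ and one for $\alpha=(g-1,g-1)$; in
the latter the involution exchanges the zeros. In genus two there are no other
components. For $g\ge3$ there is one nonhyperelliptic component if some $\alpha_j$
is odd. If all $\alpha_j$ are even, there is one of each spin parity, except that
in genus three the even components are the hyperelliptic ones.

A zero of order $2g-2$ can be split. For small distinct $u_1,\dots,u_k$, the form
$\prod(z-u_j)^{\alpha_j}dz$ is isomorphic on a fixed annulus to $z^{2g-2}dz$, and so
it can be glued in place of a disc about the zero. This preserves the absolute
periods and, where defined, the spin parity. A nonhyperelliptic curve stays
nonhyperelliptic, and the symmetric splitting into two zeros preserves a
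hyperelliptic involution. Hence each $K$ is reached by splitting the forms in a
component $K_0$ of $\Omega\Mcal_g(2g-2)$ that is hyperelliptic if and only if $K$ is.

\begin{lem}\label{lem:labels}
Given a form in $K$, any labeling of its zeros compatible with $\alpha$ is induced
by a marking in $\tK$. If $K$ is hyperelliptic, the bijection between its regular
Weierstrass points and the classes $\gamma_w$ may be prescribed as well.
\end{lem}

\begin{proof}
The space of parameters $(u_1,\dots,u_k)$ is connected, so loops in $K$ induce all
permutations of zeros of equal order. A hyperelliptic component consists of the
forms $dz/\zeta$ on the curves $\zeta^2=F(z)$, where $F$ is monic of degree $2g+k$
with simple roots. The zeros lie over $\infty$. Braiding the roots of $F$ fixes each
zero and permutes $W$ arbitrarily.
\end{proof}

Let $R\subset L$ be the radical of the intersection form; it is spanned by the loops
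about the $z_j$. Let $G$ be the group of automorphisms of $L$ that preserve the
intersection form and fix $R$ pointwise. Let $G(2)\subset G_q\subset G$ be the kernel
of reduction mod $2$ and the stabilizer of $q$. The stabilizer of $\tK$ in the pure
mapping class group of $(S,Z)$ acts on $L$ through a group $\Gamma\subset G_q$. The
open set $P(\tK)$ is invariant under $\Gamma$ and under $GL_2^+(\Rbb)$.

Choose a point of $\tK$ obtained by splitting a zero inside a disc $D$, and let
$L_0=H_1(S\setminus D;\Zbb)\cong H^1(S;\Zbb)$. Then
\[
 L=L_0\oplus R,\qquad G=\Sp(L_0)\ltimes\Hom(L_0,R).
\]
We write $\Theta_c(x)=x+\<c,x\>c$ for the transvection along $c$.

For nonhyperelliptic $K$ and $g\ge5$, the next result is due to Calderon and Salter
\cite{CS2}, and further cases appear in \cite{AMY,GR}. As we need all components, we
derive it from the case of one zero. That case is due to A'Campo \cite{AC} for
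hyperelliptic $K$ and to Guti\'errez-Romo \cite{GR} otherwise.

\begin{prop}\label{prop:monodromy}
The group $\Gamma$ contains $G(2)$. If $K$ is not hyperelliptic, then $\Gamma=G_q$.
\end{prop}

\begin{proof}
Splitting the zero along loops in $K_0$ shows that $\Gamma$ contains the group
$\Gamma_0\subset\Sp(L_0)$ associated with $K_0$, for which the statement is known.

Call $c\in L$ a {\em cylinder class} if it is the core of a cylinder on some form in
$\tK$. Then $q(c)=1$, the $L_0$-component of $c$ is primitive, and shearing the
cylinder shows that $\Theta_c\in\Gamma$. Every component contains a form with a
single horizontal cylinder \cite{KoZo,Zorich}. Let $c_0$ be its core. For each
horizontal saddle connection there is a cylinder class $c_j$ that crosses it once and
misses the others. The classes $c_0,c_1,\dots$ form a basis of $L$, and
$\<c_0,c_j\>=\pm1$ for $j>0$.

Applied to $K_0$, this shows that a $\Gamma_0$-invariant subgroup of $L_0$ containing
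a primitive vector $v$ is all of $L_0$. Indeed, it contains each $\<c_j,v\>c_j$,
hence each $\<c_j,v\>c_0$, hence $c_0$, and hence each $c_j$.

Let $v+r\in L_0\oplus R$ be a cylinder class. Then
$\Theta_{v+r}^2\Theta_v^{-2}\in\Gamma$ is the map $x\mapsto x+2\<v,x\>r$. By the
previous paragraph, $\Gamma$ contains this map with $v$ replaced by any element of
$L_0$. The vectors $r$ that occur generate $R$. So $\Gamma$ contains $\Hom(L_0,2R)$,
and therefore $G(2)$.

Now let $K$ be nonhyperelliptic, and work mod $2$. Let $\Delta$ be the
$\Gamma$-invariant set of classes $c=v+r$ with $v\ne0$, $q(c)=1$, and
$\Theta_c\in\Gamma$. Let $R'$ be the set of those $r$ that occur. By Witt's theorem
for $\Gamma_0$, if $r\in R'$ then $v+r\in\Delta$ for every $v\ne0$ with
$q(v)=1+q(r)$. Given $r,r'\in R'$, we may choose such $v,v'$ with $\<v,v'\>=1$. Then
$\Theta_{v+r}(v'+r')\in\Delta$, so $r+r'\in R'$. Since cylinder classes generate $L$,
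we get $R'=R$.

Let $R_0=\ker(q|_R)$. For $q(v)=1$ and $r\in R_0$, the element
$\Theta_{v+r}\Theta_v\in\Gamma$ is $x\mapsto x+\<v,x\>r$. These elements generate
$\Hom(L_0,R_0)$, which is the kernel of $G_q\to\Sp(L_0)$. If $R_0=R$, then the image
of $G_q$ in $\Sp(L_0)$ is $\Gamma_0$. Otherwise the image of $\Gamma$ contains all
transvections, and so it is the whole symplectic group. In both cases $\Gamma=G_q$.
\end{proof}

Call $(x,y)\in L^2$ a {\em primitive pair} if its image in $L/R$ is a basis of a
direct summand. The pair in \eqref{eq:xy} is primitive.

\begin{lem}\label{lem:pairs}
Let $(x,y)$ and $(x',y')$ be primitive pairs with $\<x,y\>=\<x',y'\>>0$.
\begin{enumerate}
\item[(a)] If they are congruent mod $2$, then they lie in one $G(2)$-orbit.
\item[(b)] If $q(x)=q(x')$ and $q(y)=q(y')$, then they lie in one $G_q$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to match the $L_0$-components. For then $x'-x$ and $y'-y$ lie in $2R$,
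respectively $R_0=\ker(q|_R)$, and by primitivity an element of $\Hom(L_0,2R)$,
respectively $\Hom(L_0,R_0)$, removes these differences. We use the classical fact
that $\Sp(L_0)$ is transitive on the primitive pairs in $L_0$ with a given positive
intersection number; see \cite[Lemma 9.1]{CDF}.

(a) We may assume that both pairs lie in $L_0$. Let $U\subset L_0/2L_0$ be the span
of $x$ and $y$. An element of $\Sp(L_0)$ that takes one pair to the other fixes $U$
pointwise. So it is enough to show that the stabilizer of $(x,y)$ surjects onto the
pointwise stabilizer $H$ of $U$ in $\Sp(L_0/2L_0)$. By primitivity, each
$c\in U^\perp$ lifts to a vector orthogonal to $x$ and $y$. It remains to see that
the $\Theta_c$ with $c\in U^\perp$ generate $H$.

If $U$ is nondegenerate, this holds because $H=\Sp(U^\perp)$. Suppose that $U$ is
isotropic. Multiplying an element of $H$ by such transvections, we first make it
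trivial on $U^\perp/U$. For $u\in U$, the product $\Theta_{c+u}\Theta_c$ acts on
$U^\perp$ by $z\mapsto z+\<c,z\>u$, so we can next make it trivial on $U^\perp$. The
elements that are trivial on $U^\perp$ correspond to the eight symmetric tensors in
$U\otimes U$, and they are generated by $\Theta_x$, $\Theta_y$, and $\Theta_{x+y}$.

(b) If $q|_R=0$, then Witt's theorem and the surjectivity of
$\Sp(L_0)\to\Sp(L_0/2L_0)$ give an element of $G_q$ that matches the
$L_0$-components mod $2$, and (a) matches them exactly. Suppose that $q(r)=1$ for
some $r\in R$. For $\theta\in\Sp(L_0)$, the function $q\circ\theta-q$ is linear, so
it lifts to some $\ell\in\Hom(L_0,\Zbb)$, and $z\mapsto\theta z+\ell(z)r$ defines an
element of $G_q$. Thus $G_q$ surjects onto $\Sp(L_0)$, which is transitive.
\end{proof}

The next lemma explains the word `alternating'.

\begin{lem}\label{lem:sign}
Let $\chi$ be the period class of a marked primitive cover of $T$ of degree $d$ and
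sign $\eps$. Write $\chi=\delta\rho+x+iy$, where $\rho(z_j)\in Q$ is the image of
$z_j$. Then $q(x)=d+\eps(i)$ and $q(y)=d+\eps(1)$.
\end{lem}

\begin{proof}
The class $x$ counts crossings with the preimage of the vertical side of $Q$. This
preimage consists of one closed geodesic for each cycle of $v$. Geodesics have index
zero, so $q(x)$ is the number of cycles of $v$, which is $d+\eps(i)$ mod $2$. The
same argument applies to $y$ and $h$.
\end{proof}

For hyperelliptic components we use the following standard model. Let $\Pi$ be a flat
disc with $N+2$ sides, obtained by gluing $N$ Euclidean triangles in the pattern of a
tree. Its {\em double} is formed by gluing each side of $\Pi$ by a translation to the
corresponding side of $-\Pi$. The quotient by the half-turn is $\Pi$ with each side
folded at its midpoint. This is a sphere on which all the vertices are identified.
Hence the double lies in the hyperelliptic component with $2g-2+k=N$. The set $W$
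consists of the midpoints of the sides. The sides represent the classes $\gamma_w$,
and they generate $H_1(S,Z;\Zbb)$. If $k=2$, the vertices of $\Pi$ represent the two
zeros alternately.

\begin{lem}\label{lem:counts}
Let $K$ be hyperelliptic and let $(x,y)$ be a primitive pair with $\<x,y\>=d$. Let
$n_t$ be the number of $w\in W$ with $\frac12(x+iy)(\gamma_w)=t$ in $T$. Then
$n_t\equiv d\bmod 2$ for $t\ne0$, and at most one of these three numbers vanishes. If
$k=2$, then at most one of all four vanishes.
\end{lem}

\begin{proof}
Take a point of $\tK$ that is the double of a convex polygon, with side vectors $e_j$
in cyclic order. Then $\sum e_j=0$ and the area is $\sum_{j<l}\det(e_j,e_l)$. These
polynomial identities hold on an open set of classes, and hence for $x+iy$. Mod $2$
they give
\[
 \sum_w x(\gamma_w)=\sum_w y(\gamma_w)=0,\qquad
 d=\sum_{w\ne w'}x(\gamma_w)y(\gamma_{w'})=\sum_w x(\gamma_w)y(\gamma_w),
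\]
and the congruences follow. By primitivity, none of $x$, $y$, $x+y$ lies in $R+2L$.
So none of them is even on all the $\gamma_w$. If $k=2$, then a generator of $R$ is
odd on every $\gamma_w$, so none of them is odd on all the $\gamma_w$ either. This
proves the remaining claims.
\end{proof}

The classification of orbit closures in \cite{CDF} has an exceptional case in genus
two. The following lemma disposes of it.

\begin{lem}\label{lem:genus2}
If $g=2$, $A(\chi)>0$, and $\Lambda_\chi$ is dense in $\Cbb$, then $\chi$ is realized
in $\tK$.
\end{lem}

\begin{proof}
Suppose first that $\alpha=(2)$. Then $q$ is odd and $G_q/G(2)$ has order $120$. By
Lemma \ref{lem:labels} and Proposition \ref{prop:monodromy}, $\Gamma=G_q$. So it
suffices to find a form in $\Omega\Mcal_2(2)$, together with a symplectic
identification of its homology with $H_1(S;\Zbb)$, that has periods $\chi$ and
quadratic form $q$.

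By Haupt's theorem $\chi$ is the period class of some form of genus two, and every
such form is a connected sum of two flat tori \cite[Theorem 1.7]{McM}. Thus
$H_1(S;\Zbb)$ is an orthogonal sum $V_1\oplus V_2$ of two planes on which $\chi$ has
positive area. Number them so that $q$ is odd on $V_1$ and even on $V_2$. Since
$\Lambda_\chi$ is not discrete, there is a symplectic basis $a_2,b_2$ of $V_2$ with
$q(a_2)=1$ and $\chi(a_2)\notin\chi(V_1)$.

If the segment $[0,\chi(a_2)]$ embeds in $\Cbb/\chi(V_1)$, then slit this torus along
it, and glue in the cylinder obtained by cutting $\Cbb/\chi(V_2)$ along $a_2$. The
result lies in $\Omega\Mcal_2(2)$ and has periods $\chi$. Its quadratic form is odd,
is odd on $V_1$, and equals $1$ on $a_2$. These properties determine $q$.

Otherwise $V_1$ has a symplectic basis $a_1,b_1$ with $\chi(a_1)=t\chi(a_2)$ and
$0<t<1$. The planes $V_1'=\Zbb a_1+\Zbb(b_1+a_2)$ and $V_2'=\Zbb a_2+\Zbb(b_2+a_1)$
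give another orthogonal splitting with the same areas. Now $q$ is odd on $V_2'$, we
have $q(a_1)=1$, and $[0,\chi(a_1)]$ embeds in $\Cbb/\chi(V'_2)$. So the construction
applies with the roles of the planes exchanged.

Finally, let $\alpha=(1,1)$. By the first case and the splitting of a zero, the open
set of $r\in R\otimes\Cbb\cong\Cbb$ with $\chi+r\in P(\tK)$ is nonempty. Since
$\Hom(L_0,2R)\subset\Gamma$, this set is invariant under translation by the dense
group $2\Lambda_\chi$. Hence it contains $0$.
\end{proof}

\begin{thm}[\cite{CDF}]\label{thm:CDF}
Let $\chi_0\in H^1(S;\Cbb)$ have positive area and nondiscrete periods. If $g=2$,
suppose also that the periods are not dense. After $\chi_0$ is moved by a suitable
element of $GL_2^+(\Rbb)$, the closure of its $\Sp(2g,\Zbb)$-orbit contains every class
of area $1$ whose imaginary part maps $H_1(S;\Zbb)$ onto $\Zbb$.
\end{thm}

The exceptions in \cite{CDF} are the eigenforms for real multiplication in genus two.
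Our hypothesis excludes them: the period group of an eigenform is either discrete or
stable under multiplication by an irrational real number, and in the second case it is
dense.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A realized class has positive area, so we assume that $A(\chi)>0$. Suppose first that
$\Lambda_\chi$ is a lattice. Using $GL_2^+(\Rbb)$, we take it to be $\Zbb[i]$. Choose
$Q$ to contain $0$ and a lift of each point of $p_\chi(Z)$, and write
$\chi=\delta\rho+x+iy$ with $\rho(Z)\subset Q$. Put $d=d_\chi$.

If $\chi$ is realized in $\tK$, then integration from $z_1$ gives a primitive cover of
$T$ of degree $d$ that agrees with $p_\chi$ on $Z\cup W$. Counting a fiber gives (1).
Conditions (2) and (3) follow from Lemma \ref{lem:sign} and Proposition
\ref{prop:sign}.

Conversely, assume (1)--(3), and suppose that $K$ is not hyperelliptic. By (1), the
numbers $\alpha_j+1$ in each fiber of $p_\chi$ can be completed by $1$'s to a
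partition of $d$. Put $\eps(i)=d+q(x)$ and $\eps(1)=d+q(y)$. By (2), (3), and
Proposition \ref{prop:sign}, $K$ contains a primitive cover with these branch data and
this sign. Move its branch points within $Q$ to the corresponding points of $\rho(Z)$,
and mark it using Lemma \ref{lem:labels}. We obtain a class
$\delta\rho+x'+iy'\in P(\tK)$ of degree $d$, with $q(x')=q(x)$ and $q(y')=q(y)$ by
Lemma \ref{lem:sign}. Since $G$ fixes $\delta\rho$, Lemma \ref{lem:pairs}(b) and
Proposition \ref{prop:monodromy} show that $\chi\in P(\tK)$.

Suppose that $K$ is hyperelliptic. Put $b=\rho(z_k)/2$ and
$t_w=\frac12(x+iy)(\gamma_w)$. The map $p_\chi-b$ sends $z_1$, $z_k$, and $w$ to $-b$,
$b$, and $t_w$. Either $b=0$ or $b$ is not 2-torsion. By (1), Lemma \ref{lem:counts},
Proposition \ref{prop:hyp}, and Lemma \ref{lem:labels}, there is a primitive cover of
degree $d$, marked in $\tK$, that agrees with $p_\chi-b$ on $Z\cup W$. Its period class
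is $\delta\rho+x'+iy'$, where $(x',y')$ and $(x,y)$ agree mod $2$ on each $\gamma_w$,
and hence mod $2L$. By Lemma \ref{lem:pairs}(a) and Proposition \ref{prop:monodromy},
$\chi\in P(\tK)$.

This settles the lattice case. The left side of (1) never exceeds $4g+2$, so every class
of degree $4g+2$ is realized in $\tK$.

Now suppose that $\Lambda_\chi$ is not discrete, and write $\chi=\chi_0+r$ with
$\chi_0\in L_0\otimes\Cbb$ and $r\in R\otimes\Cbb$. By Lemma \ref{lem:genus2} we may
assume that Theorem \ref{thm:CDF} applies, and we normalize $\chi$ accordingly. Take a
primitive pair $(x,y)$ in $L_0$ with $\<x,y\>=4g+2$, and put $\psi=x/(4g+2)+iy$. There
are $\theta_j\in\Sp(L_0)$ with $\theta_j\chi_0\to\psi$. After passing to a subsequence,
they are all congruent mod $2$. Then $\theta_1^{-1}\theta_j\in G(2)\subset\Gamma$, and
$\theta_1^{-1}\theta_j\chi$ converges to $\theta_1^{-1}\psi+r$. This limit has degree
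$4g+2$, so it lies in $P(\tK)$. As $P(\tK)$ is open and $\Gamma$-invariant, it contains
$\chi$.
\end{proof}

\section{Primitive torus covers with prescribed invariants}\label{sec:covers}

It remains to prove Propositions \ref{prop:sign} and \ref{prop:hyp}. We treat the
hyperelliptic components in \S\ref{subsec:hyp}. In \S\ref{subsec:surgery} we compute how
a slit surgery changes the sign and the spin parity, and in \S\ref{subsec:one} we use it
to build covers with one branch point. In \S\ref{subsec:split} we split branch points and
obtain the obstructions in degrees three and four. The remaining covers are constructed in
\S\ref{subsec:large} and \S\ref{subsec:small}, and \S\ref{subsec:examples} contains
examples.

\subsection{The hyperelliptic components}\label{subsec:hyp}

\begin{proof}[Proof of Proposition \ref{prop:hyp}(a)]
We construct a disc $\Pi$ of area $d/2$ from $N$ triangles with vertices in $\Zbb[i]$, and
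we take its double. The {\em type} of a side $e$ is the point $e/2\in T$. We need $n_t$
sides of each type $t$.

Put $m=N-n_0=\sum_{t\ne0}n_t-2$. The three numbers $n_t$ with $t\ne0$ have the same parity
and at most one vanishes, so any two of them have sum at least $2$. Therefore $m\geq1$, and
the numbers $l_t=(m-n_t)/2$ are nonnegative integers. They have sum $m-1$, and each is at
most $m/2$. Hence there is a word of length $m-1$ in which each letter $t\ne0$ occurs $l_t$
times and no two adjacent letters agree. A lattice triangle of area $1/2$ has one side of
each nonzero type. Glue $m$ such triangles in a strip, along sides whose types spell this
word. The strip has $m-2l_t=n_t$ free sides of type $t$.

Continue the strip with $n_0$ triangles of area $1$. Each is attached along a primitive free
side $e$ of the preceding triangle, and its other sides are $2f$ and $e-2f$, where
$\det(e,f)=\pm1$. Each step adds one side of type $0$ and leaves the other counts unchanged.
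There are now $N\ge3$ triangles, of total area $(N+n_0)/2$. The number $d-N-n_0$ is even and
nonnegative. So we can make the area equal to $d/2$ by moving the free vertex of the last
triangle by a vector in $2\Zbb[i]$.

If $k=1$, then the sides of the first triangle are closed curves on the double, and the cover
is primitive. Let $k=2$, so that $N\ge4$. The first two triangles form a quadrilateral, which
is attached to the rest of the strip along a side $e$ that joins distinct zeros. The two
diagonal vectors of the quadrilateral are absolute periods. They span a lattice $\Lambda_1$
such that $\Zbb[i]/\Lambda_1$ is a finite cyclic group generated by $e$. One side $\lambda$ of
the third triangle joins a zero to itself, and $|\det(e,\lambda)|\in\{1,2\}$. Apply the shear
$u\mapsto u+2l\det(e,u)e$ to all but the first two triangles. It preserves types and areas,
and for a suitable integer $l$ the image of $\lambda$ generates the odd part of
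$\Zbb[i]/\Lambda_1$. The index of the absolute periods in $\Zbb[i]$ is then a power of $2$. As
at least three types occur, the periods of the cycles $\gamma_w-\gamma_{w'}$ span
$\Zbb[i]/2\Zbb[i]$. So the index is $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyp}(b)]
Moving $b$ in the complement of the 2-torsion points deforms a cover within $K$ and preserves
the $n_t$. We may therefore assume that no vector in $2b+\Zbb[i]$ is parallel to a nonzero
lattice vector. We use induction on $g$. We start in genus one from $T$ itself, with the
points $\pm b$ in place of zeros and with all $n_t=1$.

Given a cover and a point $w\in W$ over $t$, a shortest path from $w$ to the zeros and its
image under the involution form a saddle connection $\sigma$ with midpoint $w$. Let
$\Lambda'=\Zbb u+e\Zbb[i]$, where $u$ is primitive and $e\ge1$, and map $E=\Cbb/\Lambda'$ to
$T$ by $z\mapsto z+t$. A copy of $\sigma$ centered at $0$ embeds in $E$. Slit both surfaces
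and glue them crosswise. The two involutions combine into one that exchanges the zeros and
has two more fixed points than before. So we get a primitive cover in the hyperelliptic
component of the next genus, with degree larger by $e$. The point $w$ is replaced by the
three points of order two in $E$. Hence:
\begin{itemize}
\item if $e$ is odd, then $n_t$ drops by $1$ and the other three counts rise by $1$;
\item if $e$ is even, then $n_{t+u/2}$ rises by $2$ and the other counts are unchanged.
\end{itemize}

List the desired counts as $n^1\ge n^2\ge n^3\ge n^4$. All are congruent to $d$ mod $2$, and
$n^3>0$. If $n^2=1$, then they are $(2g-1,1,1,1)$. We obtain them from $(2g-3,1,1,1)$ in degree
$2g-3$, with $e=d-2g+3$. If $n^2\ge2$ and $g=2$, then they are $(2,2,2,0)$. We obtain them from
$T$, with $e=d-1$. If $n^2\ge2$ and $g\ge3$, then $n^4\le(g+1)/2<d$, so $n^4\le d-2$. The counts
$(n^1-1,n^2-1,n^3-1,n^4+1)$ then satisfy the hypotheses in genus $g-1$ and degree $d-1$, and we
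take $e=1$.
\end{proof}

\subsection{A surgery and its effect on sign and parity}\label{subsec:surgery}

From now on $Q$ is centered at $0$. Moving the branch points within $Q$ preserves the sign, the
component, and primitivity. When they all lie in a small disc $D$ about $0$, the sign is the
parity of the monodromy on $H_1(T\setminus D;\Zbb)=\Zbb[i]$. The action of $SL_2(\Zbb)$ on covers
permutes the three nonzero signs transitively. {\em So all signs occur as soon as the zero sign
and one nonzero sign do.} If all local degrees of a cover $X$ are odd, we write $\spin(X)$ for its
spin parity. For an unbranched connected cover this is $1$, and for a disconnected cover we sum
over the components.

Let $X$ be a connected cover with sign $\eps$ that is unbranched away from $0$. A {\em vertex} is
a point over $0$. An {\em edge} is a straight segment between vertices whose holonomy is a
primitive vector of $\Zbb[i]$. We use the same letter for an edge and for its holonomy. Given an
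edge $\sigma$, choose one of the two homomorphisms $\eta\colon\Zbb[i]\to\Zbb/2$ with
$\eta(\sigma)=1$. The torus $E=\Cbb/\ker\eta$ has two vertices, and they are joined by a copy of
$\sigma$. The {\em surgery along $\sigma$} slits $X$ and $E$ along these segments and glues them
crosswise. Slit constructions of this kind also underlie \cite[\S3]{BJJP}.

The resulting cover $X'$ has genus larger by $1$ and degree larger by $2$. It has the same vertices
as $X$, and each end of $\sigma$ raises the local degree of its vertex by $1$. The surgery can be
repeated along either of the two seams.

\begin{lem}\label{lem:surgery}
The cover $X'$ has the following properties.
\begin{enumerate}
\item[(a)] Its group of absolute periods is generated by that of $X$ and by $\ker\eta$.
\item[(b)] Its sign is $\eps+\kappa$, where $\kappa(\sigma)=1$. Both such homomorphisms $\kappa$
occur, one for each choice of $\eta$.
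\item[(c)] If $\sigma$ is a loop and all local degrees of $X$ are odd, then
$\spin(X')=\spin(X)+1+q(\sigma)$.
\item[(d)] If $\sigma$ is a loop and $X'$ lies in a hyperelliptic component, then $X'$ has only one
zero and $X$ is a double cover of the sphere.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be a simple closed curve in $X$ that avoids the vertices. Each time $\gamma$ reaches
$\sigma$, let it enter $E$, run closely around the terminal endpoint of the slit, and return to $X$.
These detours can be nested. Each has period zero and turns by $\pm2\pi$. This gives an orthogonal
splitting $H_1(X')=H_1(X)\oplus H_1(E)$, in which $\gamma$ is represented by a simple closed curve
$\gamma'$ with the same period and with
\begin{equation}\label{eq:index}
 \ind(\gamma')\equiv\ind(\gamma)+\<\gamma,\sigma\>\pmod2 .
\end{equation}
Statement (a) follows. In case (c), the quadratic form of $X'$ is odd on $H_1(E)$ and equals
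$q+\<\cdot,\sigma\>$ on $H_1(X)$. The latter form has Arf invariant $\spin(X)+q(\sigma)$.

The sign of $E$ is $\eta$, and the regluing contributes a transposition each time a loop in $T$
crosses the image of $\sigma$. So $\kappa=\eta+\det(\sigma,\cdot)$, which gives (b).

In a hyperelliptic component the involution $\tau$ preserves each maximal cylinder. Otherwise the
cylinder would embed in the quotient sphere, and its core would have the single image of the zeros on
both sides. Let $\sigma'$ be the edge of $E$ that completes $\sigma$ to a closed geodesic. The
complement of this geodesic in $E$ is a maximal cylinder of $X'$. Each of its boundary components
consists of $\sigma'$ and one seam. So $\tau$ preserves $\sigma'$ and exchanges the seams. If $\sigma$
is a loop, then $\tau$ fixes its vertex, which must therefore be the only zero. Moreover, $\tau$
induces an involution of $X$. It loses the three fixed points in $E\setminus\sigma$ and gains the
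midpoint of $\sigma$, so its quotient is a sphere. This proves (d).
\end{proof}

We record two consequences. Suppose that we start from an unbranched cover $E_0$ and perform surgeries
along edges $\sigma_1,\dots,\sigma_{g-1}$ of $E_0$, any two of which are equal or have disjoint
interiors. First, if one edge is horizontal and another is vertical, then by (b) the choices of $\eta$
produce every sign. Second, if all the final local degrees are odd, then $\sum\sigma_j$ is a cycle mod
$2$. Applying \eqref{eq:index} to a symplectic basis of $E_0$, we find that the result has spin parity
\begin{equation}\label{eq:parity}
 \begin{cases} g &\text{if }\sum\sigma_j=0\text{ in }H_1(E_0;\Zbb/2),\\
 g-1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Covers with one branch point}\label{subsec:one}

\begin{lem}\label{lem:one}
Let $K$ be either a nonhyperelliptic component or the hyperelliptic component of $\Omega\Mcal_3(4)$.
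Let $\mu$ be a partition whose parts larger than $1$ are the numbers $\alpha_j+1$. Then $K$ contains
primitive covers of every sign that are branched only over $0$, with branch data $\mu$.
\end{lem}

\begin{proof}
We have $g\ge3$. Let $m$ be the number of parts of $\mu$. We perform $g-1$ surgeries, starting from an
unbranched cover $E_0$ of degree $m$. In the first three cases below, $E_0=\Cbb/(m\Zbb+i\Zbb)$. Its
vertices are $0,\dots,m-1$, each has a vertical loop, and its sign satisfies $\eps(i)=0$. We always use
at least one vertical loop. Since $i$ is a period of $E_0$ and $\eta(i)=1$, the result is primitive by
Lemma \ref{lem:surgery}(a).

\smallskip
{\em Case 1: one zero.}
Perform $g-2$ surgeries along the vertical loop $\sigma$ at $0$. The result $X$ has $q(\sigma)=1$ and
$\eps(i)=g-2$. We choose the last $\eta$ so that $\eps(1)=1$.

Let $E$ be the last torus inserted. An edge of $E$ that misses the interior of the slit is a loop in
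$X$. If it is already closed in $E$, then $q=1$ on it. If it joins the two vertices of $E$, then its
class mod $2$ is $\sigma$ plus a nonzero element of $H_1(E;\Zbb/2)$, and so $q=0$ on it. Thus $q$ takes
both values on the two vertical loops $\sigma$ and $\sigma'$. It also takes both values on two edges of
$E$ with holonomies $1$ and $1+i$, since exactly one of these is closed in $E$.

The sign of $X$ equals $1$ on the first pair of loops if $g$ is odd, and on the second pair if $g$ is
even. Perform the final surgery along a loop of that pair. By Lemma \ref{lem:surgery}(c), the choice of
loop gives either spin parity. By (b), the choice of $\eta$ then gives either the zero sign or a nonzero
sign. For $g=3$ we are done. For $g\ge4$, the cover obtained from the first two surgeries has genus three
and is odd, so it is not hyperelliptic. By (d), neither are the later ones.

\smallskip
{\em Case 2: several zeros, all of even order.}
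We place the zeros at the vertices $0,\dots,k-1$. If $g=3$, use the vertical loops at $0$ and $1$. The
result is odd by \eqref{eq:parity}. It has $\eps(i)=0$, and $\eps(1)$ is arbitrary.

If $g\ge4$, use the horizontal edge from $0$ to $1$, and then either the same edge again or the edge from
$0$ with holonomy $1+i$. Complete the orders of the zeros with $g-3$ vertical loops. By \eqref{eq:parity}
the two options have opposite parities, and each gives every sign. The last surgery is along a loop, so
by Lemma \ref{lem:surgery}(d) the result is not in a hyperelliptic component.

\smallskip
{\em Case 3: some order is odd and some order exceeds $1$.}
Place the zeros of odd order at the first vertices, and pair them by the horizontal edges from $0$ to $1$,
from $2$ to $3$, and so on. Then complete the orders with vertical loops, of which there is at least one.
As before, every sign occurs and the result is not in a hyperelliptic component.

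\smallskip
{\em Case 4: all zeros are simple.}
The stratum is connected, and $m\ge2g-2\ge4$. Let $E_0$ have period lattice
$\{a+bi: a+2b\equiv0\bmod m\}$. Its vertices form $\Zbb/m$, with $h(j)=j+1$ and $v=h^2$, so again
$\eps(i)=0$. Use the vertical edges from $0$ to $2$ and from $1$ to $3$, and the $g-3$ horizontal edges from
$4$ to $5$, from $6$ to $7$, and so on. The result is primitive, because $i-2$ is a period of $E_0$ and
$\eta(i-2)=1$ for a vertical edge. If $g=3$, then $\eps(i)=0$ and $\eps(1)$ is arbitrary. If $g\ge4$, then
every sign occurs.
\end{proof}

\subsection{Splitting a branch point}\label{subsec:split}

Let $X_0\to T$ be a cover, possibly disconnected, with local monodromy $c$ at some point of $Q$. We allow
$c=1$. A factorization $c=c_1\cdots c_l$ defines a cover $Y$ of a small disc about this point, with local
monodromies $c_1,\dots,c_l$. Replacing the preimage of the disc by $Y$ gives a cover $X$ with the same degree
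and sign. If $X_0$ is primitive then so is $X$, because the homology of $X_0$ is carried by the part that has
not been changed.

\begin{lem}\label{lem:split}
If all local degrees of $X_0$ and $X$ are odd, then
\[
 \spin(X)=\spin(X_0)+a(c_1,\dots,c_l),
\]
where $a$ depends only on the factorization. It vanishes if $Y$ is planar. If $c$ is a $3$-cycle, then
$a(c,c^{-1})=0$ and $a(c,c)=1$.
\end{lem}

\begin{proof}
The index of a component of $\partial Y$ is its degree over the boundary of the disc, which is odd. So $q$
vanishes on the isotropic subspace $B\subset H_1(X;\Zbb/2)$ spanned by these curves. Hence $q$ has the same
Arf invariant as the form that it induces on $B^\perp/B$. This space is the orthogonal sum of the homology of
$X_0$ and the homology of the closed surface obtained by capping $Y$. We let $a$ be the Arf invariant of the
second summand.

For $(c,c^{-1})$ the surface $Y$ is planar. For $(c,c)$ its nontrivial component is the genus one curve
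$\zeta^3=z^2-1$ with a disc removed. There $dz$ is the flat form $dz/\zeta^2$ multiplied by a square. So the
two forms have the same indices mod $2$, and $a=1$.
\end{proof}

\begin{proof}[Proof of necessity in Proposition \ref{prop:sign}]
(a) Any two $3$-cycles in $S_3$ are equal or inverse. By Lemma \ref{lem:split}, merging two branch points
therefore preserves $\spin(X)+s \bmod 2$, where $s$ is the number of branch points. It also preserves $\eps$.
Continue until $s\le1$.

If $s=1$, then the cover lies in $\Omega\Mcal_2(2)$ and is odd, and $\eps\ne0$ because $A_3$ is abelian. If
$s=0$, then $h$ and $v$ commute, and the spin parity is the number of orbits of the group that they generate.
This number is $1$ or $3$ if $\eps=0$, and it is $2$ otherwise. In all cases, $\spin(X)+s$ is odd exactly when
$\eps=0$. Since $s=g-1$ for the original cover, (a) follows.

(b) If $\eps=0$, then the monodromy lies in $A_4$. The product of the local monodromies is a commutator, so it
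has trivial image under $A_4\to\Zbb/3$. But exactly one of its factors has nontrivial image.
\end{proof}

For the converse we need to control products of conjugacy classes. For a permutation in $S_d$ or a partition
of $d$, let $|\cdot|$ denote $d$ minus the number of cycles or parts. We use the following results of Edmonds,
Kulkarni, and Stong \cite[\S4]{EKS}. Given partitions $\mu$ and $\mu'$ of $d$, there are permutations $c$ and
$c'$ of these types with the following properties.
\begin{itemize}
\item If $|\mu|+|\mu'|\le d-1$, then $|cc'|=|\mu|+|\mu'|$, and the cycles of $cc'$ are the orbits of the group
generated by $c$ and $c'$.
\item If $|\mu|+|\mu'|\ge d$, then $cc'$ has type $(d)$ or $(d-1,1)$, unless $\mu=\mu'=(2,\dots,2)$, in which
case it has type $(d/2,d/2)$.
\end{itemize}
In both cases, if $c$ and $c'$ have odd order then so does $cc'$. In the first case this is because $cc'$
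restricts to an even permutation on each orbit. In the second it is because $cc'$ is even and has one
nontrivial cycle. Induction on $s$ now gives the following.

\begin{lem}\label{lem:product}
For $\mu_1,\dots,\mu_s$ as in Proposition \ref{prop:sign}, there are permutations $c_j$ of type $\mu_j$ whose
product $c$ either satisfies $|c|=2g-2$ or has type $(d)$, $(d-1,1)$, or $(d/2,d/2)$. If all $\alpha_j$ are
even, then $c$ has odd order and the last alternative is not needed.
\end{lem}

\subsection{Covers of degree at least five}\label{subsec:large}

We prove the converse in Proposition \ref{prop:sign} for $d\ge5$. Since $K$ is not hyperelliptic, $g\ge3$. By
Lemma \ref{lem:one} we may assume that $s\ge2$.

Choose $c=c_1\cdots c_s$ as in Lemma \ref{lem:product}. If $\alpha=(g-1,g-1)$, then $c_1$ and $c_2$ are
$g$-cycles, and we can arrange that $c$ has only one nontrivial cycle. Indeed, if $2g-1\le d$ we let $c_1$ and
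$c_2$ share exactly one letter, and otherwise we use the second result of \cite{EKS} above. The permutation $c$
is even. Write $|c|=2g_0-2$. Either $g_0=g$ or $2g_0-2\ge d-2\ge3$, so $3\le g_0\le g$.

Lemma \ref{lem:one} gives a primitive cover $X_0$ of genus $g_0$ and sign $\eps$, with a single branch point and
local monodromy $c$, in any nonhyperelliptic component of its stratum. Splitting the branch point gives a
primitive cover $X$ with the required sign and branch data. We must choose $X_0$ so that $X$ lies in $K$.

We first show that if $\alpha=(g-1,g-1)$ and $X$ lies in the hyperelliptic component, then so does $X_0$. Place
the two branch points symmetrically in a disc $D$ about $0$. The involution of $X$ exchanges the zeros, so it
covers $z\mapsto-z$. Hence it preserves the preimage of $T\setminus D$, with planar quotient. It extends from this
subsurface to an involution of $X_0$ that covers $z\mapsto-z$ and whose quotient is a sphere. Since $X_0$ has one
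zero, it lies in the hyperelliptic component.

So only the spin parity remains to be arranged, and we may assume that all $\alpha_j$ are even. If $g_0\ge4$, then
nonhyperelliptic covers $X_0$ of both parities are available, and by Lemma \ref{lem:split} one of them works. If
$g=3$, then $g_0=g$, so $Y$ is a union of discs, and an odd $X_0$ gives an odd $X$.

Finally, suppose that $g_0=3<g$. Then $d\le6$ and $c$ is a $5$-cycle. By Lemma \ref{lem:one} both parities of
$X_0$ are still available, although the even one is hyperelliptic. This matters only if $\alpha=(g-1,g-1)$. In that
case $g$ is odd and $3<g\le d$, so $g=5$, and we use instead the factorization $c_1=c^2$, $c_2=c^4$. If
$z\mapsto-z$ lifted to $Y$, then conjugation by some permutation would exchange the commuting elements $c_1$ and
$c_2$. From $c_2=c_1^2$ we would get $c_1=c_2^2=c_1^4$, which is false. So $X$ is outside the hyperelliptic
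component for either parity of $X_0$. \qed

\subsection{Covers of degree at most four}\label{subsec:small}

We now prove the converse in Proposition \ref{prop:sign} for $d\le4$. Again $g\ge3$. We use three covers of genus
two, each with one branch point:
\[
\begin{array}{c|c|c|c|c|c}
 &d&h&v&\text{branch data}&\text{sign}\\ \hline
X_1&3&(123)&(12)&(3)&\ne0\\
X_2&4&(1234)&(12)&(3,1)&\ne0\\
X_3&4&(123)&(124)&(2,2)&0
\end{array}
\]
Their monodromy groups $S_3$, $S_4$, and $A_4$ preserve no nontrivial block system, so these covers are primitive.
A cover is also primitive whenever the normal closure of its local monodromies is transitive, since it then
factors through no nontrivial unbranched cover.

\subsubsection{Some $\mu_j$ is the type of an odd permutation}
Pushing the corresponding branch point once around $T$ horizontally changes $\eps(i)$, and pushing it vertically
changes $\eps(1)$. So it suffices to find one primitive cover in $K$ with the given branch data. For $d=2$ take
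$h=v=1$. For $d=3$ or $4$, the product in Lemma \ref{lem:product} is even and nontrivial, and we split the branch
point of $X_1$, $X_2$, or $X_3$. The stratum is connected unless $\alpha=(3,3)$ and $d=4$. In that case the branch
data are forced, and \cite[Proposition 1.3]{BJJP} provides a primitive cover of degree $4$ in each component.

\subsubsection{Every $\mu_j$ is $(3)$}
A product of $s\ge2$ three-cycles in $S_3$ can be either trivial or a $3$-cycle. Taking $h=v=1$ in the first case
gives the zero sign, and splitting $X_1$ in the second gives a nonzero sign. By the necessity of (a), each cover
has the spin parity that (a) prescribes. In these strata the parity determines the component.

\subsubsection{Every $\mu_j$ is $(3,1)$}
We first obtain both parities, with zero and with nonzero sign, when $s=2$. Split $X_2$ using either
$(123)=(132)(132)$ or $(123)=(143)(124)$. The first factorization has $a=1$. The second has $a=0$, because $Y$ is
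planar by the Riemann--Hurwitz formula. This gives both parities with nonzero sign.

Next take the unbranched covers with $h=(12)(34)$ and with $v=(13)(24)$ or $v=1$. They have sign zero, and they
have one and two components respectively. Splitting a regular point using $1=(123)(132)$ gives covers with monodromy
group $A_4$. These are primitive, and they have opposite parities by Lemma \ref{lem:split}.

To pass from $s$ to $s+1$, split a $3$-cycle $c$ as $c^{-1}c^{-1}$, which reverses the parity. Here too the parity
determines the component.

\subsubsection{The remaining case}
Now $d=4$, at least one $\mu_j$ is $(2,2)$, and the others, say $l$ in number, are $(3,1)$. The stratum is
connected. A product of one or more double transpositions can be made nontrivial, and a product of two or more can
also be made trivial.

If $l\ge1$, then the product of all the local monodromies can be a $3$-cycle, and splitting $X_2$ gives a nonzero
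sign. If $l\ne1$, then it can be a double transposition, and splitting $X_3$ gives the zero sign. In view of (b), it
remains to obtain a nonzero sign when $l=0$. Then $s=g-1\ge2$. Take $h=1$, $v=(12)$, and double transpositions $c_j$
with product $1$ and with $c_1=(13)(24)$. The normal closure of $c_1$ is transitive, so this cover is primitive.

\smallskip
This completes the proof of Proposition \ref{prop:sign}, and with it the proof of Theorem \ref{thm:main}. \qed

\subsection{Examples}\label{subsec:examples}

We close by showing that each new obstruction excludes classes that \cite{LF25,CF} allow. Below, $\{a_j,b_j\}$
denotes a symplectic basis of $L/R$, lifted to $L$.

\subsubsection{The strata $\Omega\Mcal_g(2,\dots,2)$}
Let $\chi=\delta\rho+a_1+i(3b_1+2a_2)$, where the points $\rho(z_j)$ are distinct in $T$. This class has degree $3$,
and it is alternating exactly when $q(a_1)=q(b_1)=1$. For any $\tK$ there are bases for which this holds and bases
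for which it fails. By (2), one of these two kinds of class is not realized in $\tK$. This obstruction involves only
the absolute periods.

\subsubsection{The strata $\Omega\Mcal_g(2,1,\dots,1)$ with $g\ge3$}
Let $\chi=\delta\rho+a_1+i(4b_1+a_2)$, where $\rho\colon Z\to Q$ identifies the simple zeros in pairs and makes no
other identifications. Let $r$ be the loop about one simple zero, so that $q(r)=1$. The four classes
\[
 \chi,\qquad\chi+r,\qquad\chi+ir,\qquad\chi+(1+i)r
\]
have the same absolute periods and the same map $p_\chi$. Exactly one of them is alternating. Thus every component
$\tK$ realizes exactly three of the four.

\subsubsection{The hyperelliptic components}
Choose classes $x,y$ mod $2$ for which $n_t=1$ for each $t\ne0$, and so $n_0=N-1$. By the proof of Lemma
\ref{lem:counts}, their intersection number is odd, so they lift to classes $a_1,b_1$ as above. For odd $d>0$, the
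class $a_1+i(db_1+2a_2)$ has degree $d$, and it is realized in $\tK$ if and only if $d\ge2N-1$. With a free marking
the condition is $d\ge N$. In the minimal stratum, the threshold for these classes thus rises from $2g-1$ to $4g-3$.

\begin{remk}
Regular marked points create no further obstruction. Forgetting them has connected fibers, so it does not change the
set of components. A class is then realized if and only if its restriction to $(S,Z)$ is realized and, in the lattice
case, $\sum(\alpha_j+1)\le d_\chi$ on each fiber, the new points having order zero. Indeed, the endpoints of the paths
from $z_1$ with a given period form a fiber of the torus cover in the lattice case, and an infinite set otherwise.
Point pushing turns any such path into the marked one in homology.
\end{remk}

\end{document}
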